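\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\kpe{k_{\perp}}
\def\kpa{k_{\parallel}}
\def\epa{{\bf e}_{\parallel}}

\begin{document}

\title{Saturation of Intermittency in Weak Magnetohydrodynamic Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of weak magnetohydrodynamic turbulence are intermittent and have been fitted by the log--Poisson law $\zeta_p=p/8+1-(1/4)^{p/2}$. We prove intermittency, without any closure, for the three-dimensional hyperviscous equations in a periodic box, with a guide field large enough to keep the nonlinearity weak at every scale. When the slow modes ($\kpa=0$) form a nondegenerate equilibrium, the waves develop sheets on its separatrices and the transverse exponents are exactly $\zeta_p=1$ for all $p>1$. This gives a $\kpe^{-2}$ spectrum and a flatness inversely proportional to the scale. For random-phase data with unrestricted slow modes, the exponents of the ensemble and time average are bounded uniformly in $p$, which excludes self-similar scaling as well as the slope $1/8$. In any single realization, a $\kpe^{-2}$ spectrum and finite dissipation within a logarithmic time imply $\zeta_p\le1$ for $p\ge3$.
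\end{abstract}

\maketitle

A turbulent field is intermittent when the distribution of its increments changes shape with scale. The usual measure is the set of exponents in $S_p(\ell)\sim\ell^{\zeta_p}$, where $S_p$ is the $p$th moment of the increment over a distance $\ell$. Self-similarity makes $\zeta_p$ proportional to $p$, whereas intense structures occupying a shrinking volume bend the curve downwards. In incompressible fluids these exponents come mostly from measurements and from cascade models \cite{SL}. Analytical results concern mainly fields advected by a prescribed random flow, among them the passive vector with pressure, whose exponents are known perturbatively \cite{AAR}.

Weak turbulence ought to be more tractable, since it has a small parameter. Its kinetic equations, however, govern second-order moments and rest on random phases \cite{Naz}. They predict spectra but give no access to anomalous exponents.

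In weak magnetohydrodynamic (MHD) turbulence the kinetic prediction is a $\kpe^{-2}$ spectrum \cite{Galtier}, and every resonant triad contains a slow mode with $\kpa=0$. Meyrand, Kiyani and Galtier \cite{MKG} found strong transverse intermittency in decaying simulations of this regime. They attributed it to slow modes and current sheets, and modelled it by
\be
\zeta_p=\frac p8+1-\left(\frac14\right)^{p/2}. \label{LP}
\ee
This law assumes refined similarity, log--Poisson statistics and a time scale for the most singular structures. In a periodic box with a very strong guide field, the waves are known to be enslaved to the slow modes \cite{Naz07,SNY}, and this regime has been treated by scaling arguments (see the review \cite{Review}). To our knowledge, neither the intermittency nor its exponents have been derived from the MHD equations.

In this Letter we give such a derivation in the enslaved regime. We obtain exact exponents when the slow modes are in equilibrium, and then show that the exponents saturate without that restriction. The physical ingredients are familiar: phase mixing and exponential thinning of Alfv\'en waves \cite{HP}, the $k^{-2}$ spectrum of discontinuities \cite{Saffman}, and the winding of a scalar by steady vortices \cite{spiral}. Saturation at $\zeta_p=1$ also appears in a phenomenology of strong turbulence \cite{CSM}. What is new is a proof, with matching upper and lower bounds, for the nonlinear equations and with the pressure included.

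We use the equations of Ref.~\cite{MKG} for the Els\"asser fields ${\bf z}^\pm={\bf v}\pm{\bf b}$,
\be
\partial_t{\bf z}^\pm\mp b_0\partial_\parallel{\bf z}^\pm+B({\bf z}^\mp,{\bf z}^\pm)=\nu\Delta^3{\bf z}^\pm . \label{mhd}
\ee
Here $B({\bf u},{\bf w})$ is the solenoidal part of ${\bf u}\cdot\nabla{\bf w}$, and the fields are solenoidal, $2\pi$-periodic and of zero mean. The initial data are bounded in the Sobolev space $H^{10}$ and contain only $|\kpa|\le N$. Throughout,
\be
\nu\ll1,\qquad b_0\ge\nu^{-16}. \label{regime}
\ee
The power 16 is not optimized. We shall see that it makes $\|\nabla{\bf z}^\pm\|_\infty/b_0$ small at all times.

Let $\delta{\bf z}^\pm$ be the increment across a transverse vector of length $\ell$, and let $S^\pm_p(\ell,t)$ be the mean of $|\delta{\bf z}^\pm|^p$ over the box and over the directions of that vector. An overbar is a time average over $[0,T]$. We write $\|\cdot\|_p$ for the $L^p$ norm. Positive constants $c$ and $C$ may depend on $p$ and on the data, but never on $\ell$, $t$, $\nu$ or $b_0$.

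The slow modes are the averages of ${\bf z}^\pm$ along ${\bf b_0}$, and the waves are the rest. By an \emph{equilibrium} we mean slow modes ${\bf U}_*^\pm=\epa\times\nabla H^\pm$, with $H^\pm$ trigonometric polynomials of ${\bf x}_\perp$, such that $B({\bf U}_*^\mp,{\bf U}_*^\pm)=0$. One example is $H^+=0$ with any $H^-$. Another is any purely kinetic or purely magnetic state on one shell $\kpe={\rm const}$. Box-scale kinetic condensates are in fact observed in driven simulations \cite{CL}. A function is Morse if its critical points are nondegenerate, and on the torus it then has saddles.

\medskip
\noindent\textit{Theorem 1.} Let the initial slow modes be an equilibrium with $H^-$ Morse, and let $\lambda$ be the stretching rate at one of the saddles of $H^-$. There is $\kappa>0$ such that the following hold for $1<p<\infty$, small $\ell$, and $t\le T=\kappa\log(1/\nu)$.

(i) For all wave data,
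\be
S_p^+(\ell,t)\le C(1+t)^{2p+1}\,\ell\log(1/\ell). \label{up}
\ee

(ii) For wave data outside a proper linear subspace,
\be
S_p^+(\ell,t)\ge c\,\ell\quad\text{for } t_\ell\le t\le t_\ell+1, \label{low}
\ee
where $t_\ell=\lambda^{-1}\log(C/\ell)$. This holds with probability one if the wave amplitudes with $|{\bf k}|\le N$ have a joint density and $N$ exceeds a fixed $N_0$.

(iii) Let the amplitudes in the plane $\kpa=1$ be independent centred Gaussians with variances comparable to $(1+\kpe)^{-2\sigma}$, $\sigma>11$. Then, at a single time,
\be
\log S_p^+(\ell,t)/\log\ell\to1 \label{snap}
\ee
in probability as $t\to\infty$ with $\log t\ll\log(1/\ell)\ll t$.
\medskip

The same holds with $+$ and $-$ exchanged. No smallness is required of the waves, which may be balanced. Parts (i) and (ii) give
\be
cT^{-1}\ell\le\overline{S^+_p}(\ell)\le CT^{2p+2}\,\ell
\ee
for all small $\ell\ge C\nu^{\kappa\lambda}$. The range is a power of $\nu$, while $T$ is only logarithmic. Thus, with or without time averaging,
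\be
\boxed{\ \zeta_p=1\quad\text{for all } p>1.\ } \label{law}
\ee
In particular $\zeta_2=1$, which is the physical-space form of the $\kpe^{-2}$ spectrum, and the flatness $S_4/S_2^2$ has exponent $-1$.

The proof begins by removing the fast oscillations, a standard averaging step \cite{Schochet} for which we need explicit rates. Set ${\bf Z}^\pm({\bf x},t)={\bf z}^\pm({\bf x}\mp b_0t\epa,t)$, which has the same structure functions. Split it into slow modes and waves, ${\bf Z}^\pm={\bf U}^\pm+{\bf W}^\pm$. Then
\be
\partial_t{\bf Z}^\pm+B({\bf U}^\mp,{\bf Z}^\pm)-\nu\Delta^3{\bf Z}^\pm=-B({\cal T}{\bf W}^\mp,{\bf Z}^\pm), \label{filt}
\ee
where ${\cal T}$ shifts the argument by $\mp2b_0t\epa$. The energy decreases. The commutator estimate and interpolation, applied to the pair ${\bf Z}=({\bf Z}^+,{\bf Z}^-)$, give
\begin{align*}
\frac{d}{dt}\|{\bf Z}\|_{H^{10}}^2+2\nu\|{\bf Z}\|_{H^{13}}^2&\le C\|{\bf Z}\|_{H^3}\|{\bf Z}\|_{H^{10}}^2\\
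&\le C\|{\bf Z}\|_{H^{13}}^{23/13}.
\end{align*}
By the inequalities of Young and Poincar\'e, the solution is global and $\|{\bf Z}\|_{H^{10}}\le C\nu^{-5}$. Equation (\ref{filt}) then gives $\|\partial_t{\bf Z}\|_{H^4}\le C\nu^{-10}$.

Define ${\bf g}^\pm=\pm B({\cal T}\partial_\parallel^{-1}{\bf W}^\mp,{\bf Z}^\pm)/2b_0$, so that $\|{\bf g}\|_{H^9}\le C\nu^{-10}/b_0$. In $\partial_t{\bf g}^\pm$, the derivative of ${\cal T}$ reproduces the right side of (\ref{filt}). The other terms are $O(\nu^{-15}/b_0)$ in $H^3$. By (\ref{regime}), ${\bf Y}={\bf Z}-{\bf g}$ and its slow part ${\bf Y}_0$ therefore satisfy
\be
\partial_t{\bf Y}^\pm+B({\bf Y}_0^\mp,{\bf Y}^\pm)=\nu\Delta^3{\bf Y}^\pm+{\bf r}^\pm, \label{avg}
\ee
with $\|{\bf g}\|_{H^3}+\|{\bf r}\|_{H^3}\le C\nu$ at all times.

Now compare with ${\bf Z}_*={\bf U}_*+{\bf W}_*$, where
\be
\partial_t{\bf W}_*^\pm+B({\bf U}_*^\mp,{\bf W}_*^\pm)=0,\quad{\bf W}_*(0)={\bf W}(0). \label{lin}
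\ee
This linear equation gives $\|{\bf Z}_*\|_{H^9}\le Ce^{Ct}$. Let $D$ be the $H^3$ norm of ${\bf Y}-{\bf Z}_*$ and $D_0$ that of its slow part. The slow part of (\ref{avg}) involves the waves only through ${\bf r}$. Hence, as long as $D_0\le1$,
\begin{align*}
\dot D_0&\le CD_0+C\nu,\\
\dot D&\le CD+C(D_0+\nu)(1+\|{\bf Z}_*\|_{H^9}).
\end{align*}
The large wave gradients enter only as a source and never as a growth rate. Allowing for an initial deviation $\epsilon=\|{\bf U}(0)-{\bf U}_*\|_{H^3}$, we obtain
\be
\|{\bf Z}-{\bf Z}_*\|_{H^3}\le Ce^{\Gamma t}(\epsilon+\nu) \label{stab}
\ee
while the right side is at most 1. The rate $\Gamma$ depends only on ${\bf U}_*$. For Theorem 1 we have $\epsilon=0$ and take $\kappa=1/2\Gamma$. Since $H^3\subset C^1$, (\ref{stab}) implies
\be
\|\delta{\bf z}^+\|_p=\|\delta{\bf W}_*^+\|_p+O(\ell). \label{trans}
\ee
The error is negligible against $\ell^{1/p}$, so it suffices to study (\ref{lin}). If ${\bf U}_*=0$, then ${\bf W}_*$ is constant in time. Without slow modes, therefore, no small scales form up to time $T$.

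We next remove the pressure. Write ${\bf u}={\bf U}_*^-$ and $H=H^-$. The planes $\kpa=n\ne0$ evolve independently under (\ref{lin}), so fix one of them. Let $\phi$ be the polar angle of ${\bf k}={\bf k}_\perp$ and let $\tan\chi=n/|{\bf k}|$. Let $E({\bf k})$ be the $3\times2$ matrix whose columns are the shear- and pseudo-Alfv\'en polarizations
\[
(-\sin\phi,\cos\phi,0),\quad(-\sin\chi\cos\phi,-\sin\chi\sin\phi,\cos\chi).
\]
At ${\bf k}=0$ take any orthonormal transverse pair. Writing the wave as $E\theta$, with $E$ acting as a Fourier multiplier and $\theta({\bf x}_\perp,t)\in{\mathbb C}^2$, we find
\be
\partial_t\theta+{\bf u}\cdot\nabla\theta=K\theta,\quad K={\bf u}\cdot\nabla-E^{\rm T}({\bf u}\cdot\nabla)E .
\ee
The operator $K$ is a finite sum, over the wavevectors ${\bf q}$ of ${\bf u}$, of $e^{i{\bf q}\cdot{\bf x}}$ times the multiplier
\[
i\,\hat{\bf u}({\bf q})\cdot{\bf k}\,\left[I-E^{\rm T}({\bf k}+{\bf q})E({\bf k})\right].
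\]
With primes for ${\bf k}+{\bf q}$ and $\psi=\phi'-\phi$, the matrix $E'^{\rm T}E$ equals
\[
\begin{pmatrix}\cos\psi&\sin\chi\sin\psi\\ -\sin\chi'\sin\psi&\ \cos\chi\cos\chi'+\sin\chi\sin\chi'\cos\psi\end{pmatrix}.
\]
At large $|{\bf k}|$ the angles $\psi,\chi,\chi'$ are smooth symbols of order $-1$. The bracket is thus of order $-2$, and $K$ is of order $-1$. (Splittings into transport and a compact remainder are familiar in stability theory \cite{Shv}.)

By the Marcinkiewicz multiplier theorem, $K$ maps $L^r$ to $W^{1,r}$ and $E$, $E^{\rm T}$ are bounded on $L^r$, for $1<r<\infty$. Hence $\|\delta{\bf W}^+_*\|_p$ is comparable to the sum of $\|\delta\theta\|_p$ over the finitely many planes.

Let $\Phi_t$ be the flow of ${\bf u}$ and let $f=K\theta$. Then
\be
\theta(t,{\bf x})=\theta(0,\Phi_{-t}{\bf x})+\int_0^tf(s,\Phi_{s-t}{\bf x})\,ds. \label{duh}
\ee
The norm $\|\theta\|_2$ is conserved, so $f$ is bounded in $W^{1,2}$ and, in two dimensions, in every $L^r$ with $2<r<\infty$. Then (\ref{duh}) gives $\|\theta(t)\|_r\le C(1+t)\|\theta(0)\|_r$. Applying $K$ once more, with $\alpha=1-2/r$,
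\be
\|f(t)\|_{C^\alpha}\le C(1+t)\|\theta(0)\|_r . \label{hold}
\ee
The pressure thus acts as a H\"older source that grows at most linearly, although $\nabla\theta$ grows exponentially.

To prove (i) we need a bound on the flow, of a kind known for steady planar fields \cite{flows}. Let $d({\bf x})$ be the distance from $H({\bf x})$ to the critical values of $H$. It is constant on trajectories. Because $H$ is Morse, $|{\bf u}|^2\ge cd$, and the area where $d\le s$ is at most $Cs\log(e+1/s)$.

Write a tangent vector carried by the flow as $a_1{\bf u}+a_2{\bf n}$, with ${\bf n}=\nabla H/|{\bf u}|^2$. Then $a_2$ is constant and
\[
\dot a_1{\bf u}=a_2({\bf n}\cdot\nabla{\bf u}-{\bf u}\cdot\nabla{\bf n}),
\]
so $|\dot a_1|\le C|a_2|/d$. It follows that $|\nabla\Phi_s|\le C(1+|s|)/d$. Where $d\ge2\ell\|\nabla H\|_\infty$, the value of $d$ drops by at most one half along the increment. Hence everywhere, for $|s|\le t$,
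\[
|\delta\Phi_s|\le C\min\{1,(1+t)\ell/d\}.
\]
Choose $\alpha<1$ with $\alpha p>1$. Summing over dyadic values of $d$ gives $\int|\delta\Phi_s|^{\alpha p}d{\bf x}\le C(1+t)\ell\log(1/\ell)$. Inserting this and (\ref{hold}) in (\ref{duh}) proves (\ref{up}).

For the lower bounds we count pairs of points. The sum of two independent, randomly oriented vectors of length $\ell$ has density at least $1/(2\pi^2\ell^2)$ on the disc of radius $2\ell$. By the triangle inequality,
\be
\iint_{|{\bf x}-{\bf x}'|\le2\ell}|\theta({\bf x})-\theta({\bf x}')|^p\le C\ell^2\left\langle\|\delta\theta\|_p^p\right\rangle, \label{pairs}
\ee
where the brackets average over directions.

Part (ii) comes from the sheets. Near a saddle of an analytic planar Hamiltonian flow there are area-preserving coordinates in which the motion is $(\xi e^{-\Lambda t},\eta e^{\Lambda t})$, with $\Lambda$ an analytic function of $\xi\eta$ and $\Lambda(0)=\lambda$ \cite{Moser}. Let them cover $|\xi|,|\eta|\le2\rho$, take $n=1$, and define
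\begin{align}
J(\xi)={}&\theta(0;\xi,0)-\theta(0;0,0)\nonumber\\
&+\int_0^\infty\!\left[f(s;\xi e^{-\lambda s},0)-f(s;0,0)\right]ds. \label{J}
\end{align}
By (\ref{hold}) the integral converges, $J$ is continuous, and $J(0)=0$. We claim that, uniformly for $|\xi|,|\eta|\le\rho$,
\be
\theta(t;\xi e^{-\lambda t},\eta)=\theta(t;0,\eta)+J(\xi)+O(t^2e^{-\alpha\lambda t/2}). \label{sheet}
\ee
Indeed, at time $s$ the trajectories ending at these two points are at
\[
(\xi e^{-\lambda s},\eta e^{-\lambda(t-s)})+O(te^{-\lambda t})\quad\text{and}\quad(0,\eta e^{-\lambda(t-s)}).
\]
For $s\le t/2$ they lie within $Ce^{-\lambda t/2}$ of the two points used in (\ref{J}). For $s\ge t/2$ they lie within $Ce^{-\lambda t/2}$ of each other. Equations (\ref{duh}) and (\ref{hold}) give (\ref{sheet}). They also show that $\theta(t;0,\eta)$ is $\alpha$-H\"older in $\eta$ with constant $O(t^2)$.

Equation (\ref{sheet}) describes a sheet parallel to ${\bf b_0}$, lying on the unstable separatrix, with thickness $e^{-\lambda t}$ and a profile $J$ that does not decay. The pressure cannot cancel this profile for all data. As a function of $\theta(0)$, the integral in $J(\rho)$ is bounded in the $L^r$ norm, while the difference of point values is not, even on trigonometric polynomials. So $J(\rho)\ne0$ for some Fourier mode, whose wavenumber defines $N_0$. The data with $J(\rho)=0$ then form a proper subspace.

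When $J(\rho)\neq0$, take the pairs $(\xi e^{-\lambda t},\eta)$ and $(\xi'e^{-\lambda t},\eta')$ with $\xi$ near $\rho$, $\xi'$ near 0 and $|\eta-\eta'|\le e^{-\lambda t}$. They have measure at least $ce^{-3\lambda t}$ and separation at most $C_1e^{-\lambda t}$. For large $t$, the two values of $\theta$ differ by at least $|J(\rho)|/2$. Defining $t_\ell$ by $C_1e^{-\lambda t_\ell}=2\ell$ and using (\ref{pairs}) proves (\ref{low}).

Part (iii) uses the repeated windings of the sheet. Put $L=\log(1/\ell)$, so that $1\ll L\ll t$. Around a regular point of the separatrix, use the area-preserving coordinates $h=H-H_{\rm saddle}$ and the time $\tau$ along the flow, in a box $|\tau|\le3a$. For small $h>0$ the orbit is closed and crosses the box once per period $\Theta(h)$. Adding up its passages near saddles in normal form gives $\Theta=A_1(h)\log(1/h)+A_2(h)$, with $A_1,A_2$ smooth and $A_1(0)>0$. Thus $-h\Theta'(h)$ is bounded above and below by positive constants.

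Call $h$ resonant if $|t-j\Theta(h)|\le a$ for some integer $j$, and detuned if $|t-j\Theta(h)|>5a$ for every $j$. Near $h\sim\ell$, the values of $\Theta$ that are not detuned form windows of length of order $L/t$, spaced by a distance of order $L^2/t$. Fix a small $c_1$. As $h'$ runs over $[c_1\ell/2,c_1\ell]$, the period sweeps an interval of order one, of which these windows cover a fraction $O(1/L+L/t)$. The detuned $h'$ therefore have measure at least $c\ell$. A complete resonant window occurs within $CL^2/t$ above $\Theta(c_1\ell)$. The resonant $h\le c_1\ell$ therefore have measure at least $c\ell t^{-1}e^{-CL^2/t}$.

Pair the points $(h,\tau)$ and $(h',\tau')$ for such $h$ and $h'$, with $|\tau|\le a$ and $|\tau-\tau'|\le c_1\ell$. These pairs have separation at most $2\ell$ and measure at least
\be
c\,\ell^3t^{-1}e^{-CL^2/t}. \label{meas}
\ee
Under $\Phi_{-t}$, the first point goes to a point ${\bf y}$ with $|\tau|\le2a$, and the second to a point ${\bf y}'$ outside the box. So $|{\bf y}-{\bf y}'|\ge c$.

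For one such pair, let $X$ be the difference of the first component of $\theta(t)$ at the two points. It is linear in $\theta(0)$, hence Gaussian. By (\ref{duh}) and (\ref{hold}), it equals the initial difference between ${\bf y}$ and ${\bf y}'$ up to $Ct^2\|\theta(0)\|_4$. Choose for $\theta(0)$ a bump at ${\bf y}$ of unit height and width $w=ct^{-4}$, with $c$ small. Then $|X|\ge1/2$, and the bump has $H^\sigma$ norm at most $Cw^{1-\sigma}$. By the Cauchy--Schwarz inequality, the standard deviation of $X$ for the random data is at least $ct^{4-4\sigma}$. Hence $|X|\le t^{-4\sigma}$ has probability $O(t^{-4})$.

By Markov's inequality, with probability $1-O(t^{-4})$ at least half of the pairs have $|X|>t^{-4\sigma}$. Then (\ref{pairs}) and (\ref{meas}) give
\[
\left\langle\|\delta\theta\|_p^p\right\rangle\ge c\,t^{-4\sigma p-1}e^{-CL^2/t}\,\ell=\ell^{1+o(1)} .
\]
The data are almost surely in $H^{10}$, so (\ref{trans}) and (\ref{up}) apply and yield (\ref{snap}). This completes the proof of Theorem 1.

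Random-phase data, as used in simulations, do not put the slow modes in equilibrium. Saturation nevertheless persists.

\medskip
\noindent\textit{Theorem 2.} There is $N_0$ with the following property. Let the initial amplitudes of ${\bf z}^+$ and ${\bf z}^-$ with $0<|{\bf k}|\le N$, $N\ge N_0$, have a positive continuous joint density, and let the others vanish. Then there are $\kappa>0$ and $\gamma<\infty$, \emph{independent of $p$}, such that the ensemble mean obeys
\be
{\mathbb E}\,\overline{S_p^\pm}(\ell)\ge c\,T^{-1}\ell^{\gamma},\qquad T=\kappa\log(1/\nu),
\ee
for every $p>1$ and all small $\ell\ge C\nu^\kappa$.
\medskip

To prove this, take the equilibrium $H^+=H^-=\cos x_1+\cos x_2$, which is Morse with $\lambda=1$. Choose a small closed ball of wave data on which $J(\rho)\ne0$ for both families. The constants in the proof of (\ref{low}) are uniform on this ball. Consider the event that the waves lie in the ball and that $\epsilon\le ce^{-\Gamma(t_\ell+1)}$, a bound of order $\ell^\Gamma$. On this event (\ref{stab}) applies up to time $t_\ell+1$, so (\ref{trans}) and (\ref{low}) hold for both fields. If the slow modes have $m$ real degrees of freedom, the event has probability at least $c\ell^{m\Gamma}$. The theorem follows with $\gamma=1+m\Gamma$.

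Independent Gaussian amplitudes with zero mean cross-helicity are a special case. For this ensemble $\zeta_p\le\gamma$ at all orders. No law that grows without bound can hold asymptotically, whether it is $p/2$, $p/3$ or (\ref{LP}). Reference \cite{MKG} uses the product $S^+_{p/2}S^-_{p/2}$. Its ensemble and time average saturates too, since both factors are at least $c\ell$ on the same event.

The bound $\gamma$ is large, because it rests on rare realizations. The value 1 returns for any realization that dissipates quickly and has the observed spectrum. This follows by applying the Onsager flux estimate \cite{CET} to (\ref{avg}).

\medskip
\noindent\textit{Theorem 3.} Let the slow modes be arbitrary and put $S_p=S_p^++S_p^-$. Suppose that a fixed energy ${\cal D}>0$ is dissipated by a time $T\ge1$. Then $\overline{S_3}\ge c\ell/T$ whenever $T(\ell^2+\nu\ell^{-6})\le c$. If also $\overline{S_2}\le A\ell$, then for all $p\ge3$
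\be
\overline{S_p}\ge(c/T)^{p-2}A^{3-p}\,\ell . \label{sat}
\ee

For the proof, let ${\bf V}$ be the part of ${\bf Y}$ with $|\kpa|\le N$. The left side of (\ref{avg}) does not couple different $\kpa$ and conserves energy. So ${\bf V}$ also solves (\ref{avg}), and $\|{\bf V}-{\bf Z}\|_2\le C\nu T$. Let ${\bf V}_\ell$ be ${\bf V}$ smoothed transversely at scale $\ell$, and put $s=S_3+\ell^3$.

The energy flux out of ${\bf V}^\pm_\ell$ is, up to sign, the integral of $\nabla{\bf V}_\ell^\pm$ against the stress
\[
({\bf V}_0^\mp\otimes{\bf V}^\pm)_\ell-({\bf V}^\mp_0)_\ell\otimes{\bf V}^\pm_\ell .
\]
The commutator identity of Ref.~\cite{CET}, with (\ref{pairs}), bounds this stress in $L^{3/2}$ by $Cs^{2/3}$. Likewise $\|\nabla_\perp{\bf V}_\ell\|_3\le Cs^{1/3}/\ell$. Since $|\kpa|\le N$, the Poincar\'e inequality gives $\|\partial_\parallel{\bf V}_\ell\|_3\le C(1+s^{1/3}/\ell)$. The flux is therefore at most $C(S_3/\ell+\ell^2)$.

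Hyperviscosity and ${\bf r}$ remove energy from ${\bf V}_\ell$ at a rate at most $C\nu\ell^{-6}$. Smoothing lowers the initial energy by $O(\ell^2)$ and cannot raise the final one. Hence
\[
{\cal D}\le CT\left(\overline{S_3}/\ell+\ell^2+\nu\ell^{-6}\right),
\]
which is the first claim. H\"older's inequality, $\overline{S_3}^{\,p-2}\le\overline{S_2}^{\,p-3}\,\overline{S_p}$, gives (\ref{sat}).

If $T$ is at most a power of $\log(1/\nu)$, Theorem 3 gives $\zeta_3\le1$, against the value $5/4$ of (\ref{LP}). If moreover $\zeta_2=1$, it gives $\zeta_p\le1$ for all $p\ge3$.

In conclusion, the MHD equations produce intermittency at arbitrarily weak nonlinearity. The two causes proposed in Ref.~\cite{MKG}, slow modes and sheets, now follow from the equations in the regime (\ref{regime}), but the exponents saturate. In the log--Poisson family $\zeta_p=(1-\Delta)p/2+C_0(1-\beta^{p/2})$, with $\beta=1-\Delta/C_0$, our result (\ref{law}) is the endpoint $\Delta=C_0=1$. The co-dimension agrees with the fitted value $C_0\simeq1$, while the assumed $\Delta=3/4$ does not survive. It also follows that a $\kpe^{-2}$ spectrum is not by itself evidence for the kinetic closure.

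These results have limits. The exact exponents are proved for equilibrium slow modes, where small scales form by phase mixing. For turbulent slow modes we have only the upper bounds of Theorems 2 and 3. The condition (\ref{regime}) is far from the value $b_0=20$ of Ref.~\cite{MKG}, so we neither reproduce nor contradict the exponents measured there. The exponents in an unbounded domain, where $\kpa$ is continuous, are not determined here.

\end{document}
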